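\documentclass[12pt,a4paper,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{{\R^d}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\gener}{\mathcal{L}}
\newcommand{\Kato}{\mathcal{J}}
\newcommand{\tp}{\widetilde{p}}
\newcommand{\bp}{\overline{p}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A short proof of heat kernel bounds for non-local
Schr\"odinger operators with Kato potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Grzywny, Kaleta and Sztonyk established existence, sharp estimates and
regularity of the heat kernel for Kato class perturbations of symmetric L\'evy
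operators whose jump densities may decay exponentially. We give a short,
self-contained proof of both of their main theorems. They follow from a single
weighted estimate, obtained by averaging the potential over balls whose radius
is the length scale of the free kernel. No 3G or 4G inequality is needed. The
argument also removes one hypothesis from the regularity theorem and sharpens
its conclusion.
\end{abstract}

\section{Introduction}

Fix $d\in\N$ and a symmetric L\'evy measure $\nu(y)\,dy$ on $\Rd$, so that
$\int(1\wedge|y|^2)\nu(y)\,dy<\infty$. The associated non-local operator is
$$
 \gener\varphi(x)=\int_{\Rd}\big(\varphi(x+y)-\varphi(x)
 -\nabla\varphi(x)\cdot y\,\ind{B(0,1)}(y)\big)\nu(y)\,dy,
 \quad \varphi\in C_c^2(\Rd),
$$
and $p(t,y-x)$ denotes its heat kernel. We work in the setting of Grzywny,
Kaleta and Sztonyk \cite{GKS}. Thus $C_1f(|x|)\leq\nu(x)\leq C_2f(|x|)$ for
$x\neq0$, where the profile $f:(0,\infty)\to(0,\infty)$ is continuous and
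decreasing and has the two properties below. All the $C_i$ are positive
constants.

\begin{itemize}
\item[\textbf{(A)}] Whenever $|x|\geq2$,
$$
 \int_{|y|>1,\ |x-y|>1}f(|x-y|)f(|y|)\,dy\leq C_3f(|x|).
$$
\item[\textbf{(B)}] The function $g(r)=r^df(r)$ decreases on $(0,2]$, and for
some $0<\alpha_1\leq\alpha_2<2\wedge d$,
$$
 C_4\Big(\frac Rr\Big)^{\alpha_1}\leq\frac{g(r)}{g(R)}
 \leq C_5\Big(\frac Rr\Big)^{\alpha_2},\quad 0<r\leq R\leq2.
$$
\end{itemize}
The model cases are $-(-\Delta)^{\alpha/2}$ and
$m-(-\Delta+m^{2/\alpha})^{\alpha/2}$, with $0<\alpha<2\wedge d$ and $m>0$.

For a Borel function $q:\Rd\to\R$ and $a\geq1$ put
$$
 K_a(r)=\sup_{x\in\Rd}\int_{|z-x|<r}\frac{|q(z)|\,dz}{|z-x|^d\,g(|z-x|)^{1/a}}.
$$
We write $q\in\Kato_a$ when $K_a(r)\to0$ as $r\to0$. The Kato class of
$\gener$ is $\Kato=\Kato_1$. It contains every $\Kato_a$, because $g\geq g(1)$
on $(0,1]$. Our main purpose is to give a simple proof of the following result,
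which is \cite[Theorem 1.1]{GKS}.

\begin{thm}\label{th:main}
Assume (A) and (B), and let $q\in\Kato$. There is a kernel
$\tp:(0,\infty)\times\Rd\times\Rd\to(0,\infty)$ such that
\begin{equation}\label{eq:weak}
 \int_0^\infty\!\!\int_{\Rd}\tp(t,x,y)\,
 \big(\partial_t+\gener+q(y)\big)\phi(s+t,y)\,dydt=-\phi(s,x)
\end{equation}
for all $s>0$, $x\in\Rd$ and $\phi\in C_c^\infty(\R\times\Rd)$. For each $t>0$
it is symmetric and jointly continuous in $(x,y)$, and
\begin{equation}\label{eq:CK}
 \int_{\Rd}\tp(s,x,z)\tp(t,z,y)\,dz=\tp(s+t,x,y),\quad s,t>0,\ x,y\in\Rd.
\end{equation}
Moreover, given $\eta\in(0,1)$, one can find $h_\eta>0$ such that for $m\in\N$
and $0<t<mh_\eta$,
\begin{equation}\label{eq:est}
 (1-\eta)^m\leq\frac{\tp(t,x,y)}{p(t,y-x)}
 \leq\frac1{1-\eta}\exp\frac{\eta t}{h_\eta(1-\eta)},\quad x,y\in\Rd.
\end{equation}
\end{thm}

As in \cite{GKS}, the kernel $\tp$ is the perturbation series of Bogdan, Hansen
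and Jakubowski \cite{BHJ}, and the difficulty is to show that its first-order
term is small compared with $p$. For the fractional Laplacian this follows from
the 3G inequality $p(s,x)\wedge p(t,y)\leq Cp(s+t,x+y)$, see \cite{BHJ}. That
inequality fails for light tails. The proof in \cite{GKS} therefore separates
small and large $|x-y|$ and treats three regions in each case. It relies on a
local 3G inequality, a decomposition of $\Rd$ into cubes, and a preliminary
study of the Kato class.

Our argument makes one spatial split, at the length scale $H(t)$ of
$p(t,\cdot)$. Here $H:(0,\infty)\to(0,\infty)$ is any continuous increasing
function with $H(t)=g^{-1}(1/t)$ for $t\leq1/g(2)$. Consider
$p(s,z-x)|q(z)|p(t-s,y-z)$ with $s\leq t/2$. If $|z-x|<H(t)$, the last factor
is at most a multiple of $p(t,y-x)$, and what remains is controlled by the
definition of $\Kato$. Otherwise both kernels are dominated by kernels at time
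$t$, which are constant up to a factor on balls of radius $H(t)$. So $|q|$ may
be replaced by its averages over these balls, and the averages are $o(1/t)$.
This step is a continuous, time-dependent version of the comparison on cubes of
fixed size in \cite[Lemma 4.3]{GKS}. Making it at the scale $H(t)$ is what
removes the other ingredients.

Among related results, Song \cite{Song} treated Kato perturbations of
stable-like processes. Kim, Kim and Kuwae \cite{KKK} proved stability theorems
for general symmetric Markov processes. These allow the constants multiplying
the distance to change, so for light tails they do not give \eqref{eq:est}.
Hardy potentials were studied in \cite{JKS}. We know of no proof of
Theorem~\ref{th:main} in this generality other than the one in \cite{GKS}.

The same computation, with a weight in the time variable, gives regularity.

\begin{thm}\label{th:reg}
Assume (A) and (B). Let $q\in\Kato_a$, $a>1$, $\frac1a+\frac1b=1$ and $t_0>0$.
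There is a constant $C$ such that the following holds for $0<t<t_0$ and
$x,y,z\in\Rd$.
\begin{itemize}
\item[(1)] If $a\leq2$, then
$$
 |\tp(t,z,y)-\tp(t,x,y)|\leq C\Big(\frac{|z-x|}{H(t)}\wedge1\Big)^{\alpha_1/b}
 \big(p(t,y-z)+p(t,y-x)\big).
$$
\item[(2)] If $\alpha_1>1$ and $a>\alpha_1/(\alpha_1-1)$, then
$\tp(t,\cdot,y)\in C^1(\Rd)$ and
$$
 |\nabla_x\tp(t,x,y)|\leq CH(t)^{-1}p(t,y-x).
$$
\end{itemize}
\end{thm}

In \cite[Theorem 1.2]{GKS} such bounds are derived from a 4G inequality, under
an additional hypothesis (C) of log-convexity type on $f$, and with
$$
 G_n(t,x)=\min\big\{H(t)^{-d},tf(|x|/4)\big\}
 +H(t)^{-d}\big(1+|x|/H(t)\big)^{-n},\quad n>0,
$$
in place of $p(t,x)$. By \eqref{eq:long} below, $p\leq CG_n$ for $t<t_0$ and
every $n$, so Theorem~\ref{th:reg} contains that result.

The proofs use only textbook facts, such as the L\'evy--Khintchine formula and
Cauchy's theorem. In particular, we prove the estimates of $p$ and the
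properties of the perturbation series which \cite{GKS} quotes from earlier
papers. References in the remaining sections only indicate where an idea comes
from.

Conditions (A) and (B) are in force throughout. The notation $u\lesssim v$
means $u\leq Cv$, and $u\approx v$ means $u\lesssim v\lesssim u$. Unless stated
otherwise, constants depend only on $d$, $f$, $\nu$ and the exponents involved.

\section{Preliminaries}

The operator $\gener$ is the Fourier multiplier with symbol $-\Phi$, where
$\Phi(\xi)=\int(1-\cos(\xi\cdot y))\nu(y)\,dy$, and $p(t,\cdot)$ is the
continuous probability density with Fourier transform $e^{-t\Phi}$. It is even,
and $p(s,\cdot)*p(t,\cdot)=p(s+t,\cdot)$.

Let $T=1/g(1)$. For $0<t\leq T$ we have $H(t)\leq1$ and $tf(H(t))=H(t)^{-d}$,
and we set
$$
 \rho_t(x)=tf\big(|x|\vee H(t)\big)=H(t)^{-d}\wedge tf(|x|).
$$
Note that $H(t)\to0$ as $t\to0$. The lower bound in (B) gives
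\begin{equation}\label{eq:H}
 H(t)/H(s)\lesssim(t/s)^{1/\alpha_1},\quad 0<s\leq t\leq T.
\end{equation}
The upper bound gives, for each $\gamma>\alpha_2$,
\begin{equation}\label{eq:int}
 \int_0^T\Big(1\wedge\frac r{H(s)}\Big)^\gamma ds\lesssim\frac1{g(r)},
 \quad 0<r\leq1.
\end{equation}
Indeed, the times $s\leq1/g(r)$ contribute at most $1/g(r)$. For larger $s$ we
have $H(s)>r$ and $sg(r)\leq C_5(H(s)/r)^{\alpha_2}$, so the integrand is
$\lesssim(sg(r))^{-\gamma/\alpha_2}$.

\begin{lem}\label{lem:rho}
There is a constant $M>0$ such that for $0<t\leq T$ and $x,w\in\Rd$,
\begin{gather}
 \rho_t(x+w)\lesssim e^{M|w|/H(t)}\rho_t(x),\label{eq:shift}\\
 \int_{\Rd}\rho_t(y)\,dy\lesssim1,\qquad
 \rho_t*\rho_t(x)\lesssim\rho_t(x).\label{eq:conv}
\end{gather}
\end{lem}

\begin{proof}
We first check that, for some $M>0$,
\begin{equation}\label{eq:f}
 f(r)\leq e^Mf\big(r+(r\wedge1)\big),\quad r>0
\end{equation}
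(cf.\ \cite[Lemma 1]{KS}). For $r\leq1$ this follows from (B), and for
$1\leq r\leq3$ from $f(r)/f(r+1)\leq f(1)/f(4)$. For $r>3$ take $|x|=r+1$ in
(A) and integrate only over $B(2x/|x|,1)$. On this ball $1<|y|<3$ and
$1<|x-y|<r$, so $|B(0,1)|f(3)f(r)\leq C_3f(r+1)$.

Let $h=H(t)$. By \eqref{eq:f}, $f(r)\leq e^Mf(r+h)$ for $r\geq h$. Applying
this $\lceil|w|/h\rceil$ times, starting from $r=|x+w|\vee h$, gives
\eqref{eq:shift}.

By (B), $\rho_t(y)\lesssim h^{-d}(1+|y|/h)^{-d-\alpha_1}$ for $|y|\leq1$, while
$\rho_t(y)\lesssim\nu(y)$ for $|y|>1$. Hence $\int\rho_t\lesssim1$. To estimate
$\int\rho_t(x-y)\rho_t(y)\,dy$ it suffices, by symmetry, to integrate over
$|y|\leq|x-y|$. If $|y|\leq1$ or $|x|\leq2$, then $r=|x-y|\vee h$ satisfies
$|x|\vee h\leq r+(r\wedge1)$. Thus $\rho_t(x-y)\lesssim\rho_t(x)$ by
\eqref{eq:f}, and this part is $\lesssim\rho_t(x)\int\rho_t$. In the remaining
part $|x|>2$ and $|x-y|\geq|y|>1$, so by (A) it is at most
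$C_3t^2f(|x|)\leq C_3T\rho_t(x)$.
\end{proof}

The two-sided estimate in the next lemma is due to Kaleta and Sztonyk
\cite{KS}. We include a short proof because it also yields the gradient bound
needed for Theorem~\ref{th:reg}; bounds of that form for isotropic processes
can be found in \cite{KR}. We combine the separation of small and large jumps,
as in \cite{KS}, with a shift of the contour of integration, as in
\cite{KnSch}.

\begin{lem}\label{lem:p}
For $0<t\leq T$ we have $p(t,\cdot)\in C^1(\Rd)$ and
$$
 p(t,x)\approx\rho_t(x),\qquad
 |\nabla_xp(t,x)|\lesssim H(t)^{-1}\rho_t(x),\quad x\in\Rd.
$$
\end{lem}

\begin{proof}
Let $h=H(t)$. Write $t\nu=\nu_0+\nu_1$, where $\nu_1=\frac12C_1h^{-d}$ on
$B(0,h)$ and $\nu_1=t\nu$ elsewhere. Then $\nu_1\approx\rho_t$ on $\Rd$, and
$t\nu/2\leq\nu_0\leq t\nu$ on $B(0,h)$. The symmetric density
$\sigma(y)=h^d\nu_0(hy)$ vanishes outside $B(0,1)$, and by (B),
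$$
 |y|^{-d-\alpha_1}\lesssim\sigma(y)\approx\frac{f(h|y|)}{f(h)}
 \lesssim|y|^{-d-\alpha_2},\quad 0<|y|<1.
$$
Hence $\psi(\zeta)=\int(1-\cos(\zeta\cdot y))\sigma(y)\,dy$ is entire on
$\mathbb{C}^d$. Integrating only over $|y|<1/|\xi|$ shows that
$\psi(\xi)\gtrsim|\xi|^{\alpha_1}$ for real $\xi$ with $|\xi|\geq1$. So, for
$\xi,\theta\in\Rd$ with $|\theta|\leq M$,
$$
 \operatorname{Re}\psi(\xi-i\theta)
 \geq\psi(\xi)-\int\big(\cosh(\theta\cdot y)-1\big)\sigma(y)\,dy
 \geq c|\xi|^{\alpha_1}-C.
$$
By the L\'evy--Khintchine formula,
$k(x)=(2\pi)^{-d}\int e^{-ix\cdot\xi-\psi(\xi)}\,d\xi$ is a probability
density, and it is smooth. Cauchy's theorem lets us replace $\xi$ by
$\xi-iMx/|x|$ in this integral and in the one for $\nabla k$. This gives
\begin{equation}\label{eq:k}
 k(x)+|\nabla k(x)|\lesssim e^{-M|x|}.
\end{equation}
For $k_h(x)=h^{-d}k(x/h)$ it follows from \eqref{eq:k} and \eqref{eq:shift}
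that
$$
 k_h(x)+h|\nabla k_h(x)|\lesssim\rho_t(0)e^{-M|x|/h}\lesssim\rho_t(x).
$$
Put $\lambda=\int\nu_1\lesssim1$. Comparing Fourier transforms, we see that
$$
 p(t,\cdot)=e^{-\lambda}\sum_{j=0}^\infty\frac{k_h*\nu_1^{*j}}{j!}.
$$
By \eqref{eq:conv}, $(k_h+h|\nabla k_h|)*\nu_1^{*j}\leq C^{j+1}\rho_t$. So the
series converges in $C^1$, and both upper bounds follow. Finally, by
\eqref{eq:k} there is $R$, independent of $t$, with $\int_{B(0,R)}k\geq1/2$.
The term $j=1$ and \eqref{eq:shift} give
$p(t,x)\gtrsim\inf_{|w|\leq Rh}\rho_t(x-w)\gtrsim\rho_t(x)$.
\end{proof}

By the semigroup property, $p(t,\cdot)$ is positive and bounded for every
$t>0$. Also, for each $t_0>0$,
\begin{equation}\label{eq:long}
 p(t,x)\leq C(t_0)\big(H(t)^{-d}\wedge tf(|x|)\big),\quad 0<t\leq t_0.
\end{equation}
For $t\leq T$ this is Lemma~\ref{lem:p}. For $T<t\leq t_0$ take
$j=\lceil t_0/T\rceil$. Then
$p(t,\cdot)=p(t/j,\cdot)^{*j}\leq C^j\rho_{t/j}$ by \eqref{eq:conv}, and
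$H(t)/H(t/j)\leq H(t_0)/H(T/j)$.

\section{Perturbation}

Both main theorems rest on the following estimate.

\begin{thm}\label{th:key}
Let $1\leq a<\infty$ and $\frac1a+\frac1b=1$. For every Borel $q$, every
$0<t\leq T$, every non-negative $\omega\in L^b(0,t)$ and all $x,y\in\Rd$,
\begin{equation}\label{eq:key}
 \int_0^t\!\!\int_{\Rd}\omega(s)\,p(s,z-x)|q(z)|p(t-s,y-z)\,dzds
 \lesssim\|\omega\|_b\,K_a(H(t))\,p(t,y-x).
\end{equation}
\end{thm}

\begin{proof}
By Lemma~\ref{lem:p} we may replace $p$ by $\rho$. Interchanging $x$ with $y$
and $s$ with $t-s$ does not change $\|\omega\|_b$, so it suffices to integrate
over $s\leq t/2$. Then $\rho_{t-s}\lesssim\rho_t$ by \eqref{eq:H}. Let
$h=H(t)$. If $|z-x|<h$, then $\rho_t(y-z)\lesssim\rho_t(y-x)$ by
\eqref{eq:shift}. If $|z-x|\geq h$, then
$\rho_s(z-x)=sf(|z-x|)\leq\rho_t(z-x)$. Therefore
\begin{equation}\label{eq:split}
 \rho_s(z-x)\rho_{t-s}(y-z)\lesssim
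 \ind{B(x,h)}(z)\,\rho_s(z-x)\,\rho_t(y-x)+F(z),
\end{equation}
where $F(z)=\rho_t(z-x)\rho_t(y-z)$.

Consider the first term. For $0<r=|z-x|<h$ we have
$\rho_s(z-x)\leq r^{-d}(1\wedge r/H(s))^d$, because $sg(r)\leq1$ when
$H(s)\leq r$. H\"older's inequality and \eqref{eq:int} with
$\gamma=ad>\alpha_2$ give
$$
 \int_0^t\omega(s)\rho_s(z-x)\,ds\lesssim\frac{\|\omega\|_b}{r^dg(r)^{1/a}}.
$$
After integration against $|q(z)|\,dz$, this term contributes
$\lesssim\|\omega\|_bK_a(h)\rho_t(y-x)$.

For the second term we average. By (B) and $\alpha_2<d$ we have
$r^dg(r)^{1/a}\lesssim h^dg(h)^{1/a}=h^dt^{-1/a}$ for $r<h$, so
$$
 h^{-d}\int_{B(w,h)}|q(z)|\,dz\lesssim t^{-1/a}K_a(h),\quad w\in\Rd.
$$
By \eqref{eq:shift}, $F(z)\lesssim h^{-d}\int_{B(z,h)}F(w)\,dw$. Tonelli's
theorem and \eqref{eq:conv} now yield
$$
 \int_{\Rd}F(z)|q(z)|\,dz
 \lesssim\int_{\Rd}F(w)\,h^{-d}\!\int_{B(w,h)}|q(z)|\,dz\,dw
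 \lesssim t^{-1/a}K_a(h)\rho_t(y-x).
$$
It remains to multiply by $\int_0^t\omega(s)\,ds\leq t^{1/a}\|\omega\|_b$.
\end{proof}

We now construct $\tp$ for $q\in\Kato$, using the algebra of
\cite[Section 2]{BHJ}. Let $p_0(t,x,y)=p(t,y-x)$ and, for $n\geq1$,
$$
 p_n(t,x,y)=\int_{0<s_1<\dots<s_n<t}\int_{(\Rd)^n}
 \prod_{i=0}^np(s_{i+1}-s_i,z_{i+1}-z_i)\prod_{i=1}^nq(z_i)\,dz\,ds,
$$
where $(s_0,z_0)=(0,x)$ and $(s_{n+1},z_{n+1})=(t,y)$. Let $\bp_n$ be the same
expression with $|q|$ in place of $q$, and let
$\bp=\sum_{n\geq0}\bp_n\in(0,\infty]$. In $\bp_n(s+t,x,y)$, split the simplex
according to the number $j$ of the times $s_1,\dots,s_n$ lying below $s$, and
apply the semigroup property of $p$ to the factor whose time interval
contains~$s$. The result is
\begin{equation}\label{eq:CKn}
 \bp_n(s+t,x,y)=\sum_{j=0}^n\int_{\Rd}\bp_j(s,x,z)\,\bp_{n-j}(t,z,y)\,dz.
\end{equation}
Summing over $n$ shows that $\bp$ satisfies \eqref{eq:CK}.

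Theorem~\ref{th:key} with $a=1$ and $\omega=1$ says that
$\bp_1\leq\varepsilon(t)p_0$ for $t\leq T$, where $\varepsilon(t)=CK_1(H(t))$
is non-decreasing and tends to $0$ as $t\to0$. By induction,
\begin{equation}\label{eq:geom}
 \bp_n(t,x,y)\leq\varepsilon(t)^np(t,y-x),\quad 0<t\leq T.
\end{equation}
Thus $\bp\leq2p_0$ for small $t$, and by the semigroup property there is
$c=c(q)$ such that
\begin{equation}\label{eq:abs}
 \bp(t,x,y)\leq2e^{ct}p(t,y-x),\quad t>0.
\end{equation}
Consequently $\tp=\sum_{n\geq0}p_n$ converges absolutely, as do all the
integrals involved. So \eqref{eq:CKn} also holds for the $p_n$, and $\tp$
satisfies \eqref{eq:CK}. Reversing time in $p_n$ shows that $\tp$ is symmetric.
Singling out the variables $(s_1,z_1)$, or $(s_n,z_n)$, and summing over $n$
gives the Duhamel formulas
\begin{align}
 \tp(t,x,y)-p(t,y-x)
 &=\int_0^t\!\!\int_{\Rd}p(u,w-x)q(w)\tp(t-u,w,y)\,dwdu\label{eq:D1}\\
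 &=\int_0^t\!\!\int_{\Rd}\tp(u,x,w)q(w)p(t-u,y-w)\,dwdu.\label{eq:D2}
\end{align}

\section{Solution}

What is left of Theorem~\ref{th:main} follows from \eqref{eq:CK},
\eqref{eq:geom} and \eqref{eq:D2}. For continuity we switch off the potential
near both ends of the time interval, a classical device for Feynman--Kac
semigroups (cf.\ \cite{Simon}). The derivation of \eqref{eq:weak} follows
\cite[Section 5]{BHJ}.

\begin{proof}[Proof of Theorem \ref{th:main}]
Choose $h_\eta\leq T$ with $\varepsilon(h_\eta)\leq\eta/(1+\eta)$. By
\eqref{eq:geom}, $|\tp-p_0|\leq\eta p_0$ for $t\leq h_\eta$. Divide an
arbitrary $t>0$ into $j=\lceil t/h_\eta\rceil$ equal parts. Then \eqref{eq:CK}
gives
$$
 (1-\eta)^j\leq\frac{\tp(t,x,y)}{p(t,y-x)}\leq(1+\eta)^j
 \leq(1+\eta)e^{\eta t/h_\eta}.
$$
This proves positivity and \eqref{eq:est}, since $j\leq m$ when $t<mh_\eta$.

Next fix $t>0$. For $\eta\in(0,1)$ let $\delta=h_\eta\wedge(t/3)$ and
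$$
 U_\eta(x,y)=\int_{\Rd}\int_{\Rd}
 p(\delta,z-x)\,\tp(t-2\delta,z,w)\,p(\delta,y-w)\,dzdw.
$$
This is the convolution on $\R^{2d}$ of a bounded function with an integrable
one, so it is continuous. By \eqref{eq:CK},
$(1-\eta)^2U_\eta\leq\tp(t,\cdot,\cdot)\leq(1+\eta)^2U_\eta$. As
$\tp(t,\cdot,\cdot)$ is bounded, it is the uniform limit of $U_\eta$ as
$\eta\to0$, and hence continuous.

Finally, let $\phi\in C_c^\infty(\R\times\Rd)$. The function
$\chi=(\partial_t+\gener)\phi$ is bounded and vanishes for large times. Taking
Fourier transforms in space, we see that $\int p(t,y-x)\chi(s+t,y)\,dy$ is the
derivative in $t$ of $\int p(t,y-x)\phi(s+t,y)\,dy$. Hence
$$
 \int_0^\infty\!\!\int_{\Rd}p(t,y-x)\chi(s+t,y)\,dydt=-\phi(s,x).
$$
Integrate \eqref{eq:D2} against $\chi(s+t,y)\,dydt$, and use the last identity
at $(s,x)$ and at $(s+u,w)$. We obtain
\begin{multline*}
 \int_0^\infty\!\!\int_{\Rd}\tp(t,x,y)\chi(s+t,y)\,dydt+\phi(s,x)\\
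 =-\int_0^\infty\!\!\int_{\Rd}\tp(u,x,w)q(w)\phi(s+u,w)\,dwdu,
\end{multline*}
which is \eqref{eq:weak}. Fubini's theorem applies because the integral of the
absolute value is at most $\int_0^\infty\int\bp(t,x,y)|\chi(s+t,y)|\,dydt$,
which is finite by \eqref{eq:abs}.
\end{proof}

\section{Regularity}

We apply Theorem~\ref{th:key} to \eqref{eq:D1} with suitable weights. In this
section constants may also depend on $q$, $t_0$ and $H$.

\begin{proof}[Proof of Theorem \ref{th:reg}]
Choose $t_1\leq T$ so that $K_a(H(t_1))\leq1$. By \eqref{eq:est},
$\tp\lesssim p_0$ on bounded time intervals. Suppose first that $t\leq t_1$.

(1) Let $r=|z-x|$. We may assume $0<r<H(t)$, since for $r\geq H(t)$ the bound
$\tp\lesssim p_0$ suffices. Put $\omega(u)=1\wedge r/H(u)$. Then
$$
 |p(u,w-z)-p(u,w-x)|\lesssim\omega(u)\big(p(u,w-z)+p(u,w-x)\big),
 \quad 0<u\leq T,\ w\in\Rd.
$$
This is trivial when $r\geq H(u)$. Otherwise it follows from the mean value
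theorem, Lemma~\ref{lem:p} and \eqref{eq:shift}. So \eqref{eq:D1} and
\eqref{eq:key} give
$$
 |\tp(t,z,y)-\tp(t,x,y)|\lesssim\big(\omega(t)+\|\omega\|_{L^b(0,t)}\big)
 \big(p(t,y-z)+p(t,y-x)\big).
$$
Since $b\geq2>\alpha_2\geq\alpha_1$, we have
$\omega(t)\leq(r/H(t))^{\alpha_1/b}$. Also, by \eqref{eq:int}, (B) and
$H(t)\leq1$,
$$
 \|\omega\|_{L^b(0,t)}\lesssim g(r)^{-1/b}\lesssim r^{\alpha_1/b}
 \leq(r/H(t))^{\alpha_1/b}.
$$

(2) Now $b<\alpha_1$, so \eqref{eq:H} gives
\begin{equation}\label{eq:weight}
 \|1/H\|_{L^b(0,t)}\lesssim t^{1/b}H(t)^{-1}\lesssim H(t)^{-1}.
\end{equation}
Fix $t$ and $y$. For $0\leq\delta<t$ let $v_\delta(x)$ be the integral in
\eqref{eq:D1} restricted to $\delta<u<t$. If $\delta>0$ and
$|x-x_0|\leq H(\delta)$, then for these $u$ Lemma~\ref{lem:p} and
\eqref{eq:shift} give
$$
 |\nabla_xp(u,w-x)|\lesssim H(u)^{-1}p(u,w-x)
 \lesssim H(\delta)^{-1}p(u,w-x_0).
$$
By \eqref{eq:key} and dominated convergence, $v_\delta\in C^1(\Rd)$ and we may
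differentiate under the integral. Apply \eqref{eq:key} with the weights
$\ind{(0,\delta)}$ and $\ind{(0,\delta)}/H$, whose $L^b$ norms tend to $0$ with
$\delta$. Since $p(t,\cdot)$ is bounded, $v_\delta$ and $\nabla v_\delta$
converge uniformly as $\delta\to0$. Thus $v_0\in C^1(\Rd)$. The weight $1/H$
and \eqref{eq:weight} give $|\nabla v_0(x)|\lesssim H(t)^{-1}p(t,y-x)$. The
gradient of $p(t,y-x)$ obeys the same bound by Lemma~\ref{lem:p}, which proves
(2) for $t\leq t_1$.

For $t_1<t<t_0$ write
$$
 \tp(t,x,y)=\int_{\Rd}\tp(t_1,x,w)\,\tp(t-t_1,w,y)\,dw.
$$
Apply (1) or (2) to the first factor and $\tp\lesssim p_0$ to the second. Both
assertions then follow from the semigroup property of $p$ and
$H(t)\approx H(t_1)$. In case (2), differentiation under the integral is
allowed and gives a continuous gradient, because $\nabla_x\tp(t_1,x,w)$ is
bounded and continuous in $x$, and the second factor is integrable in~$w$.
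\end{proof}

\end{document}
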